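# The Minimum Sum-Rate Loss of Limited Feedback Beamforming in Cooperative Multicell Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a cooperative multicell system, each user has $B$ bits with which to describe a desired and an interfering channel. Bhagavatula and Heath bounded the resulting loss in sum-rate on a Wyner-type array, for random vector quantization and a high-SINR objective. For two antennas, they found the bit partition that minimizes their bound. This paper determines the smallest loss attainable by *any* feedback and beamforming scheme, up to a factor depending only on the number $M$ of antennas. The result covers every $M\ge2$, every interference level and every $B$. It holds for the high-SINR objective with user-dependent parameters, and for the exact sum-rate at every SNR on symmetric arrays. An explicit feedback rule attains it, whereas the earlier partition can lose an unbounded factor. Under strong interference the limit is found exactly. If the interference-to-noise ratio $\rho$ grows and $B\sim\beta\log_2\rho$ with $\beta>1$ not an integer, the minimum loss per cell tends to the staircase $\sum_{i=\lfloor\beta\rfloor}^{M-2}1/i$ nats.

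## I. Introduction

Base stations that share channel state information (CSI) can steer their beams away from users in neighboring cells. When the CSI arrives over a finite-rate link, each user must divide its feedback between its desired channel and its interfering channel. This raises two questions: how much sum-rate must be lost, and how should the bits be spent?

Bhagavatula and Heath [1] studied these questions for generalized eigenvector beamforming (GEBF) with random vector quantization (RVQ). Using approximations valid for small quantization errors, they bounded the mean loss in a high-SINR objective and minimized the bound for two antennas. Bit partitions for interference nulling were developed in [2]–[5], where [3] notes that desired-channel feedback is useless if nulling consumes every spatial dimension. A large-system partition for coordinated beamforming was derived in [6], and joint quantization of the two channels was proposed in [7]. Each of these works optimizes a bound, an approximation or a limit for a particular scheme.

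Less is known about lower bounds. Volume arguments apply to single-user beamforming [8] and to zero forcing on quantized directions, which needs $(M-1)\log_2\mathsf{SNR}$ bits for a bounded loss [9]. The bounds of [10] allow arbitrary coding, but resolve only degrees of freedom. To the best of our knowledge, no lower bound matching an achievable loss was known for the model of [1].

In this paper, we optimize over all quantizers and all beamformers. The contributions are the following.

- We find the minimum loss up to a factor depending only on $M$, uniformly in all other parameters (Theorem 4). The lower bound allows joint quantization, power control and network-wide exchange of the feedback.
- We give a closed-form feedback rule that attains this order. It minimizes the order of the actual loss rather than an upper bound on it.
- Under strong interference, we find the loss within an additive constant and determine its exact limit (Theorem 6). A bounded loss needs only $\log_2\rho$ bits for every $M$, and each further $\log_2\rho$ bits recover one dimension of array gain.

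Several ingredients are borrowed. Reporting a least-interfering beam is the "best companion" idea of [11], and reducing the dimension of the feedback is studied for interference alignment in [12]. Optimal beamformers are known to combine eigen-beamforming and zero forcing [13]. We also use the RVQ error decomposition [9], [14], the tangent bound in log-SINR [15], and Le Cam's two-point method [16].

Section II defines the model. Sections III and IV treat beamforming with full and quantized CSI. Section V states the main results, Section VI compares them with [1], and Section VII concludes. Proofs are in Appendices A–E.

**Notation:** Rates are in nats. We write $\tilde v=v/\|v\|$ and $d(u,v)=1-|\tilde u^*\tilde v|^2$. The relation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants $c,C>0$ depend only on $M$. We put $n=M-1$, so that $\Pr\{d(u,v)\le z\}=z^n$ for isotropic $u\in\mathbb C^M$ and $z\in[0,1]$. The mean logarithm of a Gamma$(j,1)$ variable is $m_j$, and $m_{j+1}-m_j=1/j$.

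## II. System Model

There are $K\ge2$ cells, indexed modulo $K$. Base station $k$ has $M\ge2$ antennas and uses a beamformer $f_k$ with $\|f_k\|\le1$. It reaches user $k$ through $h_k$ at SNR $P$, and disturbs user $k-1$ through $g_k$ at interference-to-noise ratio $\rho_k$. All channels are independent $\mathcal N_c(0,I_M)$ vectors. With $\varepsilon=1/P$, define

$$x_k=|h_k^*f_k|^2,\quad y_k=|g_k^*f_k|^2,\quad u_k=\frac{x_k}{1+\rho_{k+1}y_{k+1}},\quad r_k=\ln(\varepsilon+u_k).$$

Then $R(f)=\sum_kr_k$ is the sum-rate minus the constant $K\ln P$. User $k$ has $B_k\in\{0,1,2,\dots\}$ feedback bits. We consider two settings.

- **(H) High-SINR objective.** Here $\varepsilon=0$, and the $\rho_k\ge0$ and $B_k$ are arbitrary. This is the objective of [1], in which the desired SNRs cancel from the loss. Taking $\rho_1=0$ gives a finite linear array.
- **(T) True sum-rate.** Here $0<P<\infty$, $\rho_k=\rho\in[0,P]$ and $B_k=B$.

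In both settings $\varepsilon\rho_k\le1$. We put $w=1/(1+\varepsilon)$.

In a *scheme*, user $k$ sends one of $2^{B_k}$ messages, chosen as any function of $(h_k,g_{k+1})$ and of common randomness. The beamformers are any functions of all messages, the common randomness and all channel norms. As in [1], the norms are known at the base stations. The *mean loss* of a scheme is $\mathbb E[\max R]-\mathbb E[R(f)]$, where the maximum uses full CSI. Its infimum over all schemes is denoted by $L$.

## III. Designing Beamforming Vectors Assuming Full CSI

Let $t_k=d(h_k,g_k)$ and $z_k=\|h_k\|^2t_k$. Zero forcing (ZF) gives $y_k=0$ and $x_k=z_k\sim\text{Gamma}(n,1)$, so

$$m_n\le K^{-1}\mathbb E[\max R]\le\mathbb E\ln(\varepsilon+\|h_1\|^2).\tag{1}$$

In setting (H), $R=\sum_k[\ln x_k-\ln(1+\rho_ky_k)]$ separates over base stations. Its maximizer is the GEBF vector $f_k\propto(I+\rho_kg_kg_k^*)^{-1}h_k$ of [1]. In setting (T) the problem is coupled and nonconvex, and we use only local optimality.

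Put $\theta(u)=u/(\varepsilon+u)$, which equals $1$ in setting (H). Then $w\min\{1,u\}\le\theta(u)\le w\max\{1,u\}$. The rate $r_k$ is convex in $\ln x_k$ and convex in $y_{k+1}$, with

$$\frac{\partial r_k}{\partial\ln x_k}=\theta(u_k),\qquad\frac{\partial r_k}{\partial y_{k+1}}=-\frac{\rho_{k+1}\theta(u_k)}{1+\rho_{k+1}y_{k+1}}.\tag{2}$$

Let $G_k(f)$ be the largest increase in $R$ obtainable by changing only $f_{k-1},f_k,f_{k+1}$. Improvements centered at cyclic distance at least four add up. Since the cells can be split into seven classes with this spacing,

$$\max R-R(f)\ge\tfrac17\sum_kG_k(f).\tag{3}$$

Call cell $k$ *regular* if

- $\|h_j\|^2,\|g_j\|^2\in[1,2]$ for $j=k-1,k,k+1$;
- $t_{k\pm1}\ge1/4$ and $t_k\ge\min\{1/4,\,2000/\rho_k\}$.

Write $\|v\|_k^2=\|v\|^2+\rho_k|\tilde g_k^*v|^2$. The following lemma says that any nearly optimal beamformer is close to a GEBF vector.

**Lemma 1.** Let cell $k$ be regular, and choose the phase of $f_k$ so that $h_k^*f_k\ge0$. There is a number $\kappa$ with $\kappa\asymp\rho_k/(1+\rho_k)$ and $1-\kappa\asymp1/(1+\rho_k)$ such that the normalization $F$ of $\tilde h_k-\kappa\tilde g_k\tilde g_k^*\tilde h_k$ satisfies

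$$G_k(f)\gtrsim w\min\{1,\|f_k-F\|_k^2\}.$$

*Proof:* See Appendix A.

## IV. Designing Beamforming Vectors Using Limited Feedback

The sensitivity of the sum-rate to the two channels of user $k$ is described by

$$b_k=\frac{\rho_{k+1}^2}{1+\rho_{k+1}},\qquad D_k(z)=\begin{cases}z,&M\ge3,\\[2pt]\dfrac{\ln(1+(1+\rho_k)z)}{1+\rho_k},&M=2.\end{cases}$$

The function $D_k$ is increasing and concave, and $0\le D_k(z)\le z$.

### A. Direction Feedback

User $k$ quantizes $\tilde h_k$ with $B_{k,d}$ bits and $\tilde g_{k+1}$ with $B_{k,i}=B_k-B_{k,d}$ bits, using independent RVQ codebooks. The base stations maximize $R$ as though the quantized channels were exact. In setting (H) this is the scheme of [1]. In setting (T) all users take the same partition, and for $M=2$ we use a modification described in Appendix B. Put $\delta_{k,d}=2^{-B_{k,d}/n}$ and $\delta_{k,i}=2^{-B_{k,i}/n}$.

**Theorem 2.** The mean loss of direction feedback is at most

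$$Cw\sum_k\big[D_k(\delta_{k,d})+\ln(1+b_k\delta_{k,i})\big].$$

In setting (H), base station $k$ contributes at most $C[D_k(\delta_{k,d})+\ln(1+b_{k-1}\delta_{k-1,i})]$.

*Proof:* See Appendix B.

### B. Subspace Feedback

Fix $1\le j\le n$. User $k-1$ has a codebook of $2^{B_{k-1,i}}$ independent isotropic $j$-dimensional subspaces. It reports the subspace $V$ onto which $g_k$ has the shortest projection. Base station $k$ transmits at full power along the projection onto $V$ of its RVQ-quantized desired channel. For $j=1$ the report is itself a beam.

**Lemma 3.** Subspace feedback gives

$$\mathbb E\ln x_k\ge m_j-C\delta_{k,d},\qquad\mathbb E\ln(1+\rho_ky_k)\le\ln\big(1+M\rho_k2^{-B_{k-1,i}/j}\big).$$

*Proof:* See Appendix C.

## V. Optimizing Feedback Bits to Minimize the Mean Loss in Sum-Rate

Define

$$Q_k=2^{-B_k/n},\qquad\zeta_k=\min\{1,\,Q_k+\sqrt{b_kQ_k}\},\qquad\Lambda_k=\ln(1+b_k2^{-B_k})+D_k(\zeta_k).$$

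**Theorem 4.** In both settings, and for all admissible values of the parameters,

$$\boxed{\,L\asymp w\sum_{k=1}^K\Lambda_k.\,}$$

This order is attained by the following rule. If $M\ge3$ and $b_kQ_k\ge1$, user $k$ spends all its bits on subspace feedback with $j=1$. Otherwise it uses direction feedback with

$$B_{k,d}=\lfloor-n\log_2\delta_k^\star\rfloor,\qquad\delta_k^\star=\begin{cases}\zeta_k,&M\ge3,\\\min\{1,\ \zeta_k+(1+\rho_k)b_kQ_k\},&M=2.\end{cases}\tag{4}$$

*Proof:* See Appendix D.

The same proof gives a lower bound for each fixed partition.

**Corollary 5.** Suppose each user describes $h_k$ and $g_{k+1}$ separately, with $B_{k,d}$ and $B_{k,i}$ bits. For any codebooks and beamformers, the mean loss is at least

$$cw\sum_k\big[D_k(\delta_{k,d})+\min\{1,b_k\delta_{k,i}\}\big].$$

Hence Theorem 2 is tight for every partition with $b_k\delta_{k,i}\le1$ for all $k$.

Under strong interference, the multiplicative constants can be removed.

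**Theorem 6.** Let $\rho_k=\rho\ge1$, $B_k=B$ and $\rho\le P\le\infty$, where $P=\infty$ means setting (H).

1. If $K$ is even or $P=\infty$, then
$$\Big|\frac LK-\min\big\{(\ln\rho-B\ln2)^+,\ \tfrac12\ln P\big\}\Big|\le C.$$
2. Let $\rho\to\infty$ and $B/\log_2\rho\to\beta$, where $\beta>1$ is not an integer. Uniformly in $K$ and $P$,
$$\frac LK\longrightarrow\sum_{i=\lfloor\beta\rfloor}^{M-2}\frac1i,$$
where an empty sum is zero. Subspace feedback with $j=\min\{\lfloor\beta\rfloor,n\}$ attains this limit.
3. In setting (H), RVQ with GEBF loses at least $\ln\rho-(B/n)\ln2-C$ per cell, whatever the partition.

*Proof:* See Appendix E.

## VI. Comparison with the Earlier Partition

Consider setting (H) with common $\rho$ and $B$.

For $M=2$, the partition of [1] is $B_i=\log_2\big(1+\rho+\sqrt{2^{B+1}\rho+\rho^2}\big)$, up to rounding. For $\rho\ge1$, rule (4) instead gives, up to $O(1)$ bits,

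$$B_d=\begin{cases}0,&B\le2\log_2\rho,\\B-2\log_2\rho,&2\log_2\rho\le B\le3\log_2\rho,\\(B-\log_2\rho)/2,&B\ge3\log_2\rho.\end{cases}$$

Take $B=2\log_2\rho$ with $\rho$ large. The partition of [1] has $B_i=\frac32\log_2\rho+O(1)$, so by Corollary 5 it loses at least $c\rho^{-1/2}$ per cell. The minimum is of order $\rho^{-1}\ln\rho$.

For $M\ge3$ and non-integer $\beta\in(1,M-1)$, the loss of RVQ with GEBF diverges under every partition, while the minimum loss stays bounded. For example, with $M=4$ the minimum tends to $3/2$ nats per cell for $1<\beta<2$, and to $1/2$ for $2<\beta<3$.

## VII. Conclusion

We determined the order of the minimum sum-rate loss over all limited feedback schemes, gave a rule that attains it, and found the exact limit under strong interference. We have not determined the best constants in Theorem 4 or the limit at integer $\beta\le M-1$. The true sum-rate is treated only for symmetric arrays. All results concern single-stream beamforming with interference treated as noise.

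## Appendix A: Proof of Lemma 1

Write $\rho=\rho_k$, $t=t_k$, $y=y_k$ and $\theta_j=\theta(u_j)$. Let $c_0\le1$ be a small constant. If $G_k>c_0w$, take $\kappa=\rho/(1+\rho)$. So assume $G_k\le c_0w$. We first show that

$$\theta_{k-1}\asymp\theta_k\asymp w,\qquad\rho y\lesssim1.\tag{5}$$

The bounds $\theta_{k-1},\theta_k\le2w$ follow from $u_{k-1},u_k\le2$.

*Suppose $\rho\le8000$.* Then $\rho y\lesssim1$ and $z_{k-1},z_k\ge1/4$. Let $j\in\{k-1,k\}$ and $a=\varepsilon(1+\rho_{j+1}y_{j+1})\le\varepsilon+2$. If $x_j<1/8$, switching base station $j$ to ZF hurts nobody and raises $r_j$ by at least $\ln\frac{a+1/4}{a+1/8}\gtrsim w$. This is impossible for small $c_0$. Hence $x_j\ge1/8$ and $\theta_j=x_j/(a+x_j)\gtrsim w$.

*Suppose $\rho>8000$.* Then $\varepsilon\le1/\rho\le t/2000$. Switch base stations $k-1,k,k+1$ to ZF. Afterwards $r_{k-1}\ge\ln\frac14$ and $r_k\ge\ln t$. User $k+1$, if distinct from these two, loses at most $\ln4$, and no other user loses anything. Since $G_k\le1$,

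$$(\varepsilon+u_{k-1})(\varepsilon+u_k)\ge t/(16e),$$

and therefore $u_{k-1}u_k\ge t/50$. On the other hand, $u_{k-1}\le2/(1+\rho y)$ and $u_k\le x_k\le4(t+y)$. Thus

$$\frac t{50}\le\frac{8t}{1+\rho y}+\frac8\rho\le\frac{8t}{1+\rho y}+\frac t{250},$$

which gives $1+\rho y\le500$. It follows that $u_k\le5t$, that $u_{k-1}\ge1/250$, and that $u_k\ge t/100\ge20\varepsilon$. This proves (5).

Now replace only $f_k$, by a vector $v$ in the unit ball. By convexity and (2), $G_k\ge\theta_k[\Phi(v)-\Phi(f_k)]$, where

$$\Phi(v)=\ln|\tilde h_k^*v|^2-\mu|\tilde g_k^*v|^2,\qquad\mu=\frac{\theta_{k-1}\rho\|g_k\|^2}{\theta_k(1+\rho y)}\asymp\rho.$$

Let $F$ maximize $\Phi$ on the ball, with $\tilde h_k^*F>0$. The optimality condition is

$$\tilde h_k/(\tilde h_k^*F)=HF,\qquad H=\lambda I+\mu\tilde g_k\tilde g_k^*,\quad\lambda\ge0.$$

Since $t>0$, we have $\lambda>0$, and so $\|F\|=1$. Taking the inner product with $F$ gives $\lambda+\mu|\tilde g_k^*F|^2=1$. Hence $\lambda\le1$ and $\tilde h_k^*F\le\sqrt t+\mu^{-1/2}$. Projecting onto $g_k^\perp$ gives

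$$\lambda\ge\frac{\sqrt t}{\min\{1,\sqrt t+\mu^{-1/2}\}}\gtrsim1,$$

by regularity. Thus $F$ has the stated form, with $\kappa=\mu/(\lambda+\mu)$.

Finally, $2\ln\operatorname{Re}(\tilde h_k^*v)-v^*Hv$ is a concave function minus a quadratic form, and it is stationary at $F$. Together with $\|f_k\|\le\|F\|$, this yields

$$\Phi(F)-\Phi(f_k)\ge(f_k-F)^*H(f_k-F)\gtrsim\|f_k-F\|_k^2.\qquad\blacksquare$$

## Appendix B: Proof of Theorem 2

Let $\hat h_k,\hat g_k$ be the codewords scaled by the true norms. Up to phases, they have the same joint law as the true channels. Hats on $x,y,u$ indicate evaluation at the quantized channels. Write $r(x,y)$ for the rate of user $k$. That user's contribution to the mean loss is

$$\mathbb E[r(\hat x_k,\hat y_{k+1})-r(\hat x_k,y_{k+1})]+\mathbb E[r(\hat x_k,y_{k+1})-r(x_k,y_{k+1})].\tag{6}$$

For RVQ with $N$ codewords, the true direction is, up to phase,

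$$\sqrt{1-Z}\,q+\sqrt Z\,v.\tag{7}$$

Here $q$ is the unit codeword, $v$ is an isotropic unit vector in $q^\perp$, and $Z$ is independent of both, with $\Pr\{Z>z\}=(1-z^n)^N$ [9], [14]. Integrating this tail, and using $1-z^n\le n(1-z)$, gives

$$\mathbb EZ\le N^{-1/n},\qquad\mathbb E[-\ln(1-Z)]\lesssim N^{-1/n}.$$

We drop the user index from $\delta_d$ and $\delta_i$.

### 1. The desired channel

For $a\ge0$, the function $s\mapsto\ln(a+|\alpha+s\alpha'|^2)$ is subharmonic on $\mathbb C$. Averaging over the phase of $v$ in (7) therefore gives $\mathbb E\,r(x_k,y)\ge\mathbb E\,r((1-Z)\hat x_k,y)$. By (2), the second term of (6) is at most

$$\mathbb E\,\theta(\|h_k\|^2)\cdot\mathbb E[-\ln(1-Z)]\lesssim w\delta_d.\tag{8}$$

This suffices unless $M=2$, $\rho_k\ge2$ and $\rho_k\delta_d\ge1$. That case is handled in parts 3 and 4.

### 2. The interfering channel

Write $g=g_{k+1}$ and $\rho=\rho_{k+1}$, and let $y,\hat y$ refer to cell $k+1$. Given the quantized channels, (7) yields

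$$\mathbb Ey-\hat y=\frac{\mathbb EZ}{n}\big(\|g\|^2\|f_{k+1}\|^2-M\hat y\big).\tag{9}$$

By convexity in $y$, then Jensen's inequality over $\|g\|^2$, the first term of (6) is at most

$$\ln(1+2\rho\delta_i).\tag{10}$$

This holds for any beamformers depending only on the quantized channels, and also with $x_k$ in place of $\hat x_k$. It suffices for $\rho\ge1$, because then $\rho\le2b_k$ and $w\ge1/2$.

For $\rho\le1$ we need the bound $Cw\rho^2\delta_i$. By (2) and (9), it is enough to prove that the full-CSI maximizer satisfies

$$\mathbb E\Big[\theta(u_k)\frac{\|g\|^2\|f_{k+1}\|^2-My}{1+\rho y}\Big]\lesssim w\rho.\tag{11}$$

Put $\eta_j=1-|\tilde h_j^*f_j|^2$. For a suitable phase, $\|f_j-\tilde h_j\|^2\le2\eta_j$, and also $1-\|f_j\|^2\le\eta_j$. Replacing $f_j$ by $\tilde h_j$ raises $r_j$ by at least $\eta_j\,\theta\big(\|h_j\|^2/(1+\rho_{j+1}y_{j+1})\big)$. It lowers $r_{j-1}$ by at most $3\rho_j\theta(\|h_{j-1}\|^2)\|g_j\|^2\sqrt{\eta_j}$. Optimality therefore forces

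$$\sqrt{\eta_j}\le\rho_jX_j,\qquad X_j=3\|g_j\|^2(1+\|h_{j-1}\|^2)(1+\|g_{j+1}\|^2)(1+\|h_j\|^{-2}).$$

In setting (T), it follows that

$$|\theta(u_k)-\theta(\|h_k\|^2)|\le\rho\,\theta(\|h_k\|^2)(X_k+\|g\|^2).$$

In setting (H) the left side is zero. Hence the variable in (11) differs from

$$\theta(\|h_k\|^2)\big(\|g\|^2-M|g^*\tilde h_{k+1}|^2\big)$$

by at most $C\rho\,\theta(\|h_k\|^2)\|g\|^2(X_k+X_{k+1}+\|g\|^2)$. The displayed variable has mean zero. The error has mean $O(w\rho)$, since $\mathbb E\|h_j\|^{-2}=1/n$. This proves (11).

### 3. Two antennas, setting (H)

Write $\rho=\rho_k$, $s=\rho\|g_k\|^2$, $t=d(\hat h_k,\hat g_k)$ and $p=\hat x_k/\|h_k\|^2$. The variable $t$ is uniform on $[0,1]$. The GEBF formula gives

$$\frac p{1-p}=\frac t{1-t}\Big(1+\frac1{st}\Big)^2.$$

The phase average of $\ln|\alpha+e^{i\phi}\alpha'|^2$ is $\ln\max\{|\alpha|^2,|\alpha'|^2\}$. So the second term of (6) equals $\mathbb E\varphi_Z(p)$, where

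$$\varphi_Z(p)=\min\Big\{-\ln(1-Z),\ \ln\frac p{1-p}-\ln Z\Big\}.$$

Now $\mathbb E\varphi_Z(t)=0$, because $\mathbb E\varphi_Z(t)$ is the corresponding loss of the ZF beam, which does not depend on $h_k$. Also $p\ge t$, and $\varphi_Z$ is constant on $[Z,1]$. Therefore

$$\mathbb E\varphi_Z(p)\le2\,\mathbb E\int_0^Z\ln\Big(1+\frac1{st}\Big)dt\le2\,\mathbb E\frac{1+\ln(1+sZ)}s\lesssim\frac{1+\ln(1+\rho\delta_d)}\rho\lesssim D_k(\delta_d).$$

The terms bounded in parts 1–3 involve one base station each in setting (H). This gives the second assertion of the theorem.

### 4. Two antennas, setting (T)

Here $\rho\ge2$, $\rho\delta_d\ge1$ and $w\asymp1$. By (10) we may take $\hat g_k=g_k$. Quantize $\tilde h_k$ with an independently Haar-rotated net of $2^{B_d}$ directions. Then $\hat h_k$ is isotropic and $d(h_k,\hat h_k)\le\delta$ always, for some $\delta\in[\delta_d,1]$ with $\delta\lesssim\delta_d$.

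In this part, unprimed quantities refer to the quantized channels and primed quantities to the true ones. Start from the maximizer $f$ for the quantized channels. **For every $k$ with $t_k\le16\delta$, switch base stations $k$ and $k+1$ to ZF.**

*Cost of switching.* At the maximizer $x_j\ge z_j$ for all $j$, since otherwise ZF would be better. Switching preserves this property. Define

$$\xi_k=\frac{|\tilde g_k^*f_k|}{\sqrt{t_k}},\quad\tau_k=\rho\|g_k\|^2t_k,\quad S_k=Pz_{k-1},\quad\Psi_k=\ln\Big(1+\frac1{\tau_k}\Big)+\ln^+\frac{32}{S_kt_k}.$$

Then $x_k/z_k\le(1+\xi_k)^2$ and $\rho y_k=\tau_k\xi_k^2$. The rate that user $k-1$ loses to interference increases with $x_{k-1}$, and $x_{k-1}\ge z_{k-1}$. Dropping the index $k$, a switch at $k$ therefore lowers $R$ by at most $\Delta$, where

$$e^\Delta=(1+\xi)^2\Big[\frac1{1+S}+\frac S{1+S}\cdot\frac1{1+\tau\xi^2}\Big].$$

At the maximizer, $\Delta\ge0$. We claim that

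$$\Delta\lesssim\Psi_k,\qquad\min\{1,\xi_k+\rho y_k\}\lesssim\Psi_k.\tag{12}$$

Since $\xi^2\le1/t$, we always have $e^\Delta\le1+1/\tau+4/(St)$. If $\tau<16$ or $St<16$, then $\Psi_k\gtrsim1$, and (12) follows. Otherwise there are three cases.

- If $\xi\ge1$, then $e^\Delta\le4/(St)+4/\tau<1$, which is impossible.
- If $\xi<1$ and $\tau\xi^2\ge8$, then $e^\Delta\le4(\frac1{16}+\frac19)<1$, which is impossible.
- In the remaining case, $0\le\Delta\le2\xi-\tau\xi^2/10$. Hence $\xi\le20/\tau$ and $\Delta\le10/\tau$, which gives (12).

If $X$ is uniform on $[0,1]$ or standard exponential, then $\mathbb E\ln^+(A/X)\le2\ln(1+A)$. Using this, $P\ge\rho$, and Jensen's inequality with $\mathbb E\|g\|^{-2}=\mathbb E\|h\|^{-2}=1$, we get

$$\mathbb E[\Psi_k+\Psi_{k+1}\mid t_k=t]\lesssim\chi(t):=\ln\Big(1+\frac1{\rho t}\Big)+\frac{\ln\rho}\rho.\tag{13}$$

The mean cost of switching is thus at most $C\int_0^{\min\{1,16\delta\}}\chi(t)\,dt$ per cell.

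*Cost of the channel error.* For the modified beamformers, put

$$\omega_k=u_k/z_k,\qquad\gamma_k=\ln(\varepsilon+z_k\omega_k)-\ln(\varepsilon+z_k).$$

Since $z_k$ and $z_k'$ have the same law, it remains to bound $\mathbb E(\gamma_k-\gamma_k')$. If $t_k\le16\delta$, both terms vanish.

Let $t=t_k>16\delta$. The two unit channel vectors are within $\sqrt{2\delta}$ of each other up to phase, and $x_k\ge z_k$. So $\ln x_k$ and $\ln z_k$ each change by $O(\sqrt{\delta/t})$. Expanding $f_k$ along $\tilde g_k$ and its orthogonal complement also gives

$$\big|\sqrt{x_k/z_k}-\sqrt{x_k'/z_k'}\big|\le|\tilde g_k^*f_k|\sqrt{\delta/(t\,t_k')}\lesssim\xi_k\sqrt{\delta/t}.$$

Both ratios are bounded below, so $|\ln\omega_k-\ln\omega_k'|\lesssim\min\{1,\xi_k\}\sqrt{\delta/t}$. Moreover,

$$\Big|\frac{\partial\gamma_k}{\partial\ln\omega_k}\Big|\le1,\qquad\Big|\frac{\partial\gamma_k}{\partial\ln z_k}\Big|\le\min\{1,|\ln\omega_k|\}\le\min\{1,2\xi_k+\rho y_{k+1}\}.$$

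Changing $z_k$ first and $\omega_k$ second, (12) gives $|\gamma_k-\gamma_k'|\lesssim(\Psi_k+\Psi_{k+1})\sqrt{\delta/t}$. By (13), the two costs together are at most

$$C\int_0^1\chi(t)\min\{1,\sqrt{\delta/t}\}\,dt\lesssim\frac{1+\ln(1+\rho\delta)+\sqrt\delta\ln\rho}\rho\lesssim D_k(\delta_d)$$

per cell. The last step uses $\rho\delta\ge1$ and $\sqrt\delta\ln(1/\delta)\le1$. $\blacksquare$

## Appendix C: Proof of Lemma 3

The squared projection of $\tilde g_k$ onto one random subspace is Beta$(j,M-j)$, whose distribution function is at least $z^j$. The minimum over $N$ subspaces has mean at most $\int_0^1(1-z^j)^Ndz\le N^{-1/j}$. Hence $\mathbb Ey_k\le MN^{-1/j}$, and Jensen's inequality gives the second claim.

The subspace is independent of $\hat h_k$, so $\hat x_k\sim\text{Gamma}(j,1)$. The argument for (8), with $\varepsilon=0$, gives the first claim. $\blacksquare$

## Appendix D: Proof of Theorem 4 and Corollary 5

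### 1. Achievability

Drop the user index from $b,Q,B,\zeta,\delta^\star$. Since $Q\le\delta^\star\le1$, rule (4) is feasible. It gives $\delta_d\le2\delta^\star$ and $\delta_i\le Q/\delta^\star$.

Let $M\ge3$. If $bQ<1$, then $b\delta_i\le\sqrt{bQ}\le\zeta$, and Theorem 2 applies. If $bQ\ge1$, then $\Lambda_k\ge1$ and $\rho_{k+1}\ge1$. By Lemma 3, the subspace beam costs at most $C+\ln(1+M\rho_{k+1}2^{-B})\lesssim\Lambda_k$. Here we use (1) and $r_k\ge\ln u_k$ in setting (T), and separation over base stations in setting (H). Giving no bits to $h_k$ costs a further $O(1)$ at most.

Let $M=2$ and $a=1+\rho_k$. Since $1+a\delta^\star\le(1+a\zeta)^2$, we have $D_k(\delta^\star)\le2D_k(\zeta)$. If $\delta^\star=1$, then $b\delta_i=b2^{-B}$. Otherwise $b\delta_i\le\min\{\zeta,1/a\}\lesssim D_k(\zeta)$. Theorem 2 now gives the upper bound.

### 2. Two channel states with the same feedback

Fix a scheme and a user $k$. Condition on the common randomness and on all norms. Assume that the squared norms in cells $k-1,\dots,k+2$ lie in $[1,2]$, which has probability at least $c$.

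The message of user $k$ partitions the pairs of directions $(\tilde h_k,\tilde g_{k+1})$. Refine this partition by a fixed partition of the directions $\tilde g_{k+1}$ into $N_0\lesssim1$ sets of $d$-diameter at most $1/2$. Draw a second pair $(\tilde h_k',\tilde g_{k+1}')$ independently from the part containing the first, and keep all other channels unchanged. The two channel states have the same law and produce the same beamformers. Put

$$d_h=d(h_k,h_k'),\qquad d_g=d(g_{k+1},g_{k+1}')\le\tfrac12.$$

For a part $\mathcal C$ of probability $p$, we have $\Pr\{d_h\le\alpha,\ d_g\le\alpha'\mid\mathcal C\}\le(\alpha\alpha')^n/p$. Summing over the parts gives

$$\Pr\{d_h\le\alpha,\ d_g\le\alpha'\}\le N_02^{B_k}(\alpha\alpha')^n.\tag{14}$$

The directions belonging to the other users are isotropic and independent of both pairs. We show that averaging over them gives

$$\mathbb E[G_k+G_k']\gtrsim wD_k(d_h),\qquad\mathbb E[G_{k+1}+G_{k+1}']\gtrsim w\min\{1,b_kd_g\}.\tag{15}$$

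For the first bound we condition on $\tilde g_k$, and for the second on $\tilde h_{k+1}$. Regularity in both states then imposes at most three conditions $t_j\ge1/4$ on the neighboring cells. Each fails with probability at most $1/4$, so all hold with probability at least $1/4$. It remains to treat the central cell.

### 3. The desired channel

Write $\rho=\rho_k$, $h=\tilde h_k$, $h'=\tilde h_k'$, $t=t_k$ and $t'=t_k'$. Split vectors into components parallel and orthogonal to $g_k$. Apply Lemma 1 in both states, and use the triangle inequality for $\|\cdot\|_k$. The map $(I+\rho\tilde g_k\tilde g_k^*)^{1/2}$ turns this norm into the Euclidean one, so

$$G_k+G_k'\gtrsim w\,d(v,v')=w\frac{\|v\wedge v'\|^2}{\|v\|^2\|v'\|^2},$$

where

$$v=h_\perp+\sigma h_\parallel,\qquad v'=h'_\perp+\sigma'h'_\parallel,\qquad\sigma,\sigma'\asymp(1+\rho)^{-1/2}.$$

Let $M\ge3$. With probability at least $c$, the squared distance from $\tilde g_k$ to $\operatorname{span}(h,h')$ is at least $1/2$. On this event $t,t'\ge1/2$ and

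$$\|v\wedge v'\|^2\ge\|h_\perp\wedge h'_\perp\|^2\ge d_h/2.$$

Since $\|v\|,\|v'\|\lesssim1$, the first bound in (15) follows.

Let $M=2$. In an orthonormal basis whose first vector is parallel to $g_k$, we may write

$$h=(\sqrt{1-t},\sqrt t),\qquad h'=\sqrt{1-d_h}\,h+\sqrt{d_h}\,e^{i\phi}(-\sqrt t,\sqrt{1-t}),$$

with $t$ and $\phi$ independent and uniform. Direct calculation gives

$$\operatorname{Im}\det(v,v')=\sqrt{d_h}\,\big(\sigma(1-t)+\sigma't\big)\sin\phi.$$

Restrict to $\phi\in[\pi/4,\pi/2]$ and $t\in[t_0,1/2]$, where $t_0=\min\{1/4,2000/\rho\}\asymp1/(1+\rho)$. Then $t\le t'\le2(t+d_h)$, so the central cell satisfies its regularity condition in both states. Also $\|v\|^2\lesssim t$ and $\|v'\|^2\lesssim t+d_h$. Consequently

$$\mathbb E[G_k+G_k']\gtrsim\frac w{1+\rho}\int_{t_0}^{1/2}\frac{d_h\,dt}{t(t+d_h)}\ge\frac w{1+\rho}\ln\Big(1+\frac{d_h}{6t_0}\Big)\gtrsim wD_k(d_h).$$

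### 4. The interfering channel

Write $\rho=\rho_{k+1}$, $h=\tilde h_{k+1}$, $f=f_{k+1}$ and $g=\tilde g_{k+1}$. Up to phase, the second direction is $g'=\sqrt{1-d_g}\,g+\sqrt{d_g}\,q$ with $q\perp g$ a unit vector. With probability at least $c$, the direction $h$ lies in a small fixed neighborhood of $(g+iq)/\sqrt2$. On this event $t_{k+1},t'_{k+1}\ge1/4$ and

$$\big|\operatorname{Im}[(h^*g')(g'^*g)(g^*h)]\big|\gtrsim\sqrt{d_g}.$$

Let $F,F'$ be the vectors from Lemma 1 in the two states. Let $\eta,\eta'$ be their distances from $f$ in the respective norms. The phase normalization $h^*f\ge0$ is the same in both states.

Consider the real-linear functional $J(v)=\operatorname{Im}[(h^*g')(g'^*v)]$. It satisfies $J(F')=0$ and $|J(F)|\gtrsim\kappa\sqrt{d_g}$. On the other hand,

$$|J(f-F')|\le\frac{\eta'}{\sqrt{1+\rho}},\qquad|J(f-F)|\le\frac\eta{\sqrt{1+\rho}}+\eta\sqrt{d_g}.$$

Therefore

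$$(\eta+\eta')^2\gtrsim\kappa^2\min\{1,(1+\rho)d_g\}\asymp\min\{1,b_kd_g\}.$$

Lemma 1 now gives the second bound in (15).

### 5. Combining the bounds

Put $\nu=\min\{1,\sqrt{b_kQ_k}\}$. By (14), for small $c$ the following hold together with probability at least $1/2$:

- $d_h>cQ_k$ and $d_g>cQ_k$;
- $\max\{d_h,b_kd_g\}\ge c\nu$.

Since $D_k$ is concave and $D_k(\nu)\le\nu$, on this event

$$D_k(d_h)+\min\{1,b_kd_g\}\gtrsim D_k(\zeta_k)+\min\{1,b_kQ_k\}.$$

Summing (15) over $k$, and using (3) and $Q_k\ge2^{-B_k}$, we obtain

$$L\gtrsim w\sum_k\big[D_k(\zeta_k)+\min\{1,b_k2^{-B_k}\}\big].\tag{16}$$

With separate quantizers, the parts are product sets. The argument for (14) then applies to each factor, and shows that $d_h>c\delta_{k,d}$ and $d_g>c\delta_{k,i}$ with probability at least $1/2$. This proves Corollary 5.

### 6. Large losses

It remains to replace the minimum in (16) by a logarithm when $b_k2^{-B_k}\ge1$. In that case $w\ge1/2$.

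Put $Y_k=2^{B_k}|g_{k+1}^*\tilde f_{k+1}|^2$, with $\tilde f_{k+1}$ a fixed unit vector if $f_{k+1}=0$. Given the norms, the common randomness and the other users' channels, $\tilde f_{k+1}$ takes at most $2^{B_k}$ values. A union bound gives $\Pr\{Y_k\le z\|g_{k+1}\|^2\}\le nz$. Hence

$$\mathbb E\ln(1+1/Y_k)\le C.\tag{17}$$

In setting (H), each base station contributes a nonnegative amount to the loss, and

$$\ln x_{k+1}-\ln(1+\rho_{k+1}y_{k+1})\le\ln\|h_{k+1}\|^2-\ln(\rho_{k+1}2^{-B_k}Y_k).$$

Comparing with ZF and using (17), the contribution of base station $k+1$ is at least

$$\ln(\rho_{k+1}2^{-B_k})-C.\tag{18}$$

In setting (T), suppose $\rho2^{-B}\ge1$. Put $A=\max\{P2^B/\rho,\sqrt P\}\ge1$ and $p_k=\max\{\|f_k\|^2,1/A\}$. Then

$$1+Pu_k\le A\frac{p_k}{p_{k+1}}\big[1+\|h_k\|^2(1+1/Y_k)\big].$$

To verify this, note first that $Ap_k/p_{k+1}\ge1$. If $p_{k+1}=\|f_{k+1}\|^2$, bound $u_k$ by dropping the noise term. If $p_{k+1}=1/A$, drop the interference term and use $P\le A^2$.

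The ratios $p_k/p_{k+1}$ cancel in the product over $k$. By (1) and (17),

$$L/K\ge\min\{\ln(\rho2^{-B}),\ \tfrac12\ln P\}-C\ge\tfrac12\ln(\rho2^{-B})-C.\tag{19}$$

Since $\rho_{k+1}\ge b_k$, adding a large multiple of (16) to (18) or (19) proves $L\gtrsim w\sum_k\Lambda_k$. $\blacksquare$

## Appendix E: Proof of Theorem 6

### Part 1

The lower bound follows from (18), (19) and $L\ge0$. By Lemma 3 with $j=1$ and (1), we have $L/K\le(\ln\rho-B\ln2)^++C$. For even $K$, silencing alternate base stations gives $L/K\le\frac12\ln P+C$.

### Part 2

Let $j=\min\{\lfloor\beta\rfloor,n\}$. We show that the optimal value of $\mathbb ER/K$ tends to $m_n$ with full CSI and to $m_j$ with limited feedback. The difference $m_n-m_j$ is the claimed sum.

*Achievability.* With full CSI, use ZF. With limited feedback, give $\lceil\frac12(\beta-j)\log_2\rho\rceil$ bits to the desired channel and the rest to subspace feedback. Then $\delta_d\to0$ and $\rho2^{-B_i/j}\to0$. Lemma 3 gives $\mathbb ER/K\ge m_j-o(1)$.

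*A separable upper bound.* Put $\eta=\rho^{-1/3}$. The ratio $\max\{x,\eta\}/\min\{1+\rho y,1/\eta\}$ is at least $x/(1+\rho y)$, and at least $\eta^2\ge\varepsilon/\eta$. Hence

$$R\le K\eta+\sum_kT_k,\qquad T_k=\ln\max\{x_k,\eta\}-\ln\min\{1+\rho y_k,1/\eta\}.$$

Note that $T_k\le\ln(1+\|h_k\|^2)$, which is integrable.

*Full CSI.* On the set $|\tilde g_k^*f_k|\ge\rho^{-1/4}$, the term $T_k$ tends uniformly to $-\infty$. On its complement, $\sqrt{x_k}\le\sqrt{z_k}+\rho^{-1/4}\|h_k\|$. The reverse Fatou lemma gives $\limsup\mathbb E\max T_k\le m_n$. This also settles the case $j=n$.

*Limited feedback with $j<n$.* Choose $\gamma>0$ with $(1-\gamma)(j+1)\ge\beta+2\gamma$. Given the common randomness, $h_{k-1}$ and $\|g_k\|$, the message of user $k-1$ splits the directions $\tilde g_k$ into at most $2^B$ parts. The parts of measure below $\rho^{-\beta-\gamma}$ have total probability $o(1)$. The part containing $\tilde g_k$ is independent of $h_k$, so these small parts contribute at most $o(1)$ to $\mathbb ET_k$.

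Fix one of the other parts, $\mathcal C$. Call a vector $v$ in the unit ball *admissible* if

$$\Pr\{|\tilde g_k^*v|^2>\rho^{\gamma-1}\mid\mathcal C\}\le\frac1{2M}.$$

The admissible vectors form a compact set. If $v_1,\dots,v_{j+1}$ are admissible, at least half of $\mathcal C$ lies in

$$\{\tilde g:\ |\tilde g^*v_i|^2\le\rho^{\gamma-1}\text{ for all }i\}.$$

The projection of $\tilde g_k$ onto a subspace of dimension $j+1\le n$ has bounded density. So this set has measure at most $C\rho^{(\gamma-1)(j+1)}/\det\operatorname{Gram}(v_i)$, and therefore

$$\det\operatorname{Gram}(v_i)\le C\rho^{-\gamma}.$$

Choose the $v_i$ greedily, each as far as possible from the span of the previous ones. These distances are nonincreasing, and the product of their squares is the Gram determinant. Hence all admissible vectors lie within

$$\ell=C\rho^{-\gamma/(2j+2)}$$

of one $j$-dimensional subspace $V_{\mathcal C}$. Let $\Pi$ be the projection onto it.

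Given $\mathcal C$, the common randomness, $\|g_k\|$ and all other channels, $f_k$ is fixed and $\tilde g_k$ is uniform on $\mathcal C$. If $f_k$ is admissible, the conditional mean of $T_k$ is at most

$$\ln\max\{(\|\Pi h_k\|+\ell\|h_k\|)^2,\ \eta\}.$$

If it is not, the conditional mean is at most

$$\ln(1+\|h_k\|^2)-\frac1{2M}\ln\min\{1+\|g_k\|^2\rho^\gamma,\ 1/\eta\}.$$

Since $h_k$ is isotropic and independent of $\mathcal C$, we may take $\Pi$ to be a fixed projection when computing means. The larger of the two bounds then converges almost surely to $\ln\|\Pi h_k\|^2$. It lies between that variable and $C+\ln(1+\|h_k\|^2)$. Dominated convergence gives $\mathbb ET_k\le m_j+o(1)$, uniformly over schemes.

### Part 3

Apply (7) to $\tilde g_k$, with $N\le2^B$ codewords. The unit vector $f_k$ has squared projection at least $1/2$ on either $q$ or $q^\perp$. Averaging over the phase of $v$ gives

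$$\mathbb E\ln|\tilde g_k^*f_k|^2\ge\mathbb E\ln\big(Z(1-Z)|v_1|^2/2\big),$$

where $v_1$ is a coordinate of an isotropic unit vector in $\mathbb C^n$. Since $Z^n$ is the minimum of $N$ uniform variables, $\mathbb E\ln Z\ge-(1+B\ln2)/n$. The other factors have bounded mean logarithms. Therefore

$$\mathbb E\ln(1+\rho y_k)\ge\ln\rho-(B/n)\ln2-C.$$

Together with $\mathbb E\ln x_k\le m_M$ and (1), this proves the claim. $\blacksquare$
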